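\documentclass[twocolumn,prl,amsmath,amssymb,aps]{revtex4}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\kT}{k_{\rm B}T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathsf{1}}

\begin{document}

\title{Exact Steering of Levitated Nanorods along Arbitrary Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A levitated nanorod can be aligned by light, spun about a beam axis, and locked
to a clock if it starts in a suitable state. Here we show theoretically that
light can carry it along any prescribed three-dimensional motion, with no
measurement and no excitation. The two optical torques on a rod have the same
dependence on orientation as the inertial and drag torques in a moving frame,
so they can cancel them for all orientations at once. A thermal state then
follows the motion exactly, at any temperature and for any acceleration. In a
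gas, every initial distribution converges to this state, and we bound both the
rate of capture and the probability of a phase slip. No conservative optical
potential can achieve this transport. One colour controls the orientation of a
slender rod, and two control all five of its degrees of freedom. For a small
triaxial ellipsoid three colours control all six, whereas one colour cannot.
\end{abstract}

\maketitle

{\it Introduction---} The rotation of a levitated particle is a resource for
torque sensing, gyroscopy and tests of quantum mechanics
\cite{Stickler2021,Rademacher2026}. In each case the particle has to be brought
into a chosen state of motion without being heated on the way. This is hard
because rigid rotation is nonlinear: the torque needed to keep a rotor on
course depends on its orientation, which fluctuates.

Kuhn \emph{et al.}\ trapped five degrees of freedom of a silicon nanorod,
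aligned it in the polarization plane, and spun it about the beam axis at a rate
set by the balance of radiation torque and gas drag \cite{Kuhn2017a}. Later
work reached GHz rotation \cite{Reimann2018,Ahn2018}, spinning about the long
axis \cite{Zielinska2024}, cooling of all six degrees of freedom
\cite{Pontin2023}, and a wide range of rod geometries \cite{Chen2026}. Fields
with adjustable degree of polarization \cite{Zielinska2023} or arbitrarily
oriented spin \cite{Rui2019} have also been studied.

Two optical methods impose the phase of the rotation as well as its rate.
Periodic switching of the polarization locks a rod to a clock
\cite{Kuhn2017b}. In the planar, noise-free model of that work, the outcome
depends on the initial conditions except along special lines in parameter
space. The optical centrifuge \cite{Karczmarek1999,Xiong2025} drags the rotor
with a rotating linear polarization. It carries only a teardrop-shaped region
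of phase space, which shrinks as the acceleration and the drag grow. Both
methods use a fixed axis.

In this work we remove the restrictions on the axis, the acceleration and the
initial state. For any prescribed rigid motion we give a light field,
programmed in advance, under which the rod behaves in the moving frame as if it
were in a static trap, apart from a Coriolis force that does no work. The idea
of cancelling inertial forces comes from fast transport in traps, where a
uniform force suffices \cite{Masuda2010,Torrontegui2011}. Related shortcuts for
underdamped Brownian particles use momentum-dependent potentials \cite{Li2017}
or harmonic traps \cite{Chupeau2018}. In the tracking control of rigid bodies,
the compensating torque is computed from the measured state \cite{Bullo1999}.
What is new here is that light scattering supplies this torque by itself, over
the whole nonlinear configuration space. The work is analytical, and the motion
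is treated classically.

\section{Optical setup}

We consider a lossless dielectric cylinder of mass $M$, length $\ell$ and
diameter $d$, with position $\bv r$ and axis $\bv n$. As in
Ref.~\cite{Kuhn2017a} it is a linear rotor with moment of inertia $I$. Spin
about its own axis is treated later as a perturbation, and exactly for triaxial
particles. In a dilute gas at temperature $T$ \cite{Martinetz2018},
\begin{align}
M\ddot{\bv r}&=\bv F-\ms Z\dot{\bv r}+\text{noise},\notag\\
I\ms P_{n}\ddot{\bv n}&=\bv N\times\bv n-\Gamma I\dot{\bv n}+\text{noise}.
\label{eq:eom}
\end{align}
Here $\ms P_n=\one-\bv n\bv n^{\sf T}$, the friction tensor is
$\ms Z=Z_\perp\ms P_n+Z_\parallel\bv n\bv n^{\sf T}$, and the white noise obeys
the fluctuation-dissipation relation. The light is taken to follow the rod
instantaneously. Photon recoil noise is added at the end.

The control field is a mixture of mutually incoherent plane waves of wavenumber
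$k$. Those travelling along the unit vector $\bv u$ have the coherency matrix
$\langle\bv E\bv E^\dagger\rangle=\ms J(\bv u)\,d^2u/4\pi$, with
\begin{equation}
\ms J(\bv u)=\ms P_u\ms C\ms P_u+(\bv f\cdot\bv u)\ms P_u,\quad
\ms C=\ms S+\tfrac i2[\bv s]_\times .
\label{eq:light}
\end{equation}
The controls are the real symmetric matrix $\ms S$ and the real vectors
$\bv s$ and $\bv f$, and $[\bv s]_\times\bv y=\bv s\times\bv y$. Symmetry alone
fixes the resulting torque and force (Supplement I),
\begin{align}
\bv N&=A\,\bv n\times\ms S\bv n+B\,\ms P_n\bv s,\notag\\
\bv F&=(G_\perp\ms P_n+G_\parallel\bv n\bv n^{\sf T})\bv f .
\label{eq:torque}
\end{align}
These expressions hold for a cylinder of any size and permittivity, with no
dipole or Rayleigh-Gans approximation, and they do not depend on $\bv r$.
Adding a multiple of $\one$ to $\ms S$ changes neither of them. Any choice of
controls can therefore be made physical, $\ms J\ge0$, by adding unpolarized
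light.

We assume $AB\neq0$. A short rod with polarizability anisotropy $\Delta a$ has
\begin{equation}
A=\frac{7\Delta a}{30},\quad B=\frac{\zeta\Delta a^2}{12},\quad
\zeta=\frac{k^3}{6\pi\varepsilon_0},
\label{eq:AB}
\end{equation}
and three orthogonal pairs of beams are enough to produce its torques. In the
thin-rod approximation used in Ref.~\cite{Kuhn2017a}, $A$ and $B$ remain
positive for all $k\ell\le\pi$, which includes the rods of that experiment.

\section{Steering the nanorods}

Let the desired motion be a translation $\bv X(t)$ and a rotation $\ms R(t)$
with angular velocity $\Om(t)$, so that $\dot{\ms R}=[\Om]_\times\ms R$. The
velocities are continuous and the accelerations piecewise continuous. The
deviation from this motion is described by
\begin{equation}
\bv x=\bv r-\bv X,\qquad \bv m=\ms R^{\sf T}\bv n .
\end{equation}
The rod may be held by any additional potential $V_0(\bv x,\bv m)$, even in
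$\bv m$, that is carried along with the motion. Supplement II constructs a
torque-free optical trap $V_0(\bv x)$ for short rods. We pick a constant
symmetric matrix $\ms H$ and set
\begin{align}
A\,\ms S&=I\,\Om\Om^{\sf T}+\ms R\ms H\ms R^{\sf T}+c(t)\one,\notag\\
B\,\bv s&=I(\dot\Om+\Gamma\Om),\notag\\
\bv F&=M\ddot{\bv X}+\ms Z\dot{\bv X},
\label{eq:protocol}
\end{align}
with $c(t)$ chosen to make $\ms J\ge0$. For a pure rotation $\bv f=0$, and one
colour suffices. For a translation we add a second colour with
$\ms C\propto\one$, and solve
$\sum_pG^{(p)}_{\sigma}\bv f_p=M\ddot{\bv X}+Z_\sigma\dot{\bv X}$ for
$\sigma={\parallel},{\perp}$, where $p$ labels the colours. This is possible
whenever the two pairs $(G_\parallel,G_\perp)$ are linearly independent. For a
short thin rod it only requires the two permittivities to differ.

Define $V=V_0-\frac12\bv m\cdot\ms H\bv m$ and the co-moving energy
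\begin{equation}
\mathcal E=\tfrac12M|\dot{\bv x}|^2+\tfrac12I|\dot{\bv m}|^2+V(\bv x,\bv m).
\end{equation}

\medskip\noindent
{\bf Result 1.} {\it Under the protocol (\ref{eq:protocol}), for every motion
$(\bv X,\ms R)$:

(a) Without gas, $\mathcal E$ is constant along every trajectory.

(b) With or without gas, $\rho_*\propto\exp(-\mathcal E/\kT)$ is an exact
solution of the Fokker-Planck equation of (\ref{eq:eom}).

(c) No other velocity-independent force and transverse torque have property (a)
or (b). The required torque derives from a potential only at times when
$\dot\Om+\Gamma\Om=0$.}

\medskip
To prove this, we insert $\dot{\bv n}=\Om\times\bv n+\ms R\dot{\bv m}$ into
Eq.~(\ref{eq:eom}). A second derivative gives
\begin{align}
\ms P_n\ddot{\bv n}={}&\ms R\ms P_m\ddot{\bv m}+\dot\Om\times\bv n
+\ms P_n\Om\Om^{\sf T}\bv n\notag\\
&+2(\Om\cdot\bv n)\,\bv n\times\ms R\dot{\bv m},
\label{eq:kin}
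\end{align}
while Eq.~(\ref{eq:torque}) gives
\begin{equation}
\bv N\times\bv n=A\,\ms P_n\ms S\bv n+B\,\bv s\times\bv n .
\label{eq:tang}
\end{equation}
The first term of Eq.~(\ref{eq:tang}) has the form of the centrifugal term
$I\ms P_n\Om\Om^{\sf T}\bv n$. The second has the form of both the Euler term
$I\dot\Om\times\bv n$ and the drag $\Gamma I\Om\times\bv n$. The protocol
cancels all three for every $\bv n$, and leaves
\begin{align}
M\ddot{\bv x}&=-\nabla_xV-\ms Z\dot{\bv x}+\text{noise},\notag\\
I\ms P_m\ddot{\bv m}&=-\nabla_mV-\Gamma I\dot{\bv m}\notag\\
&\quad-2I(\Om\cdot\bv n)\,\bv m\times\dot{\bv m}+\text{noise}.
\label{eq:moving}
\end{align}
The remaining Coriolis force is perpendicular to $\dot{\bv m}$, which proves
(a). It only rotates the velocity, so the frictionless flow also conserves
phase-space volume, and hence preserves $\rho_*$. Friction and noise preserve
the Maxwell distribution of $(\dot{\bv x},\dot{\bv m})$ at each configuration.
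This proves (b).

An additional force $\delta\bv F$ and torque $\delta\bv N$ change $\mathcal E$
at the rate
$\delta\bv F\cdot\dot{\bv x}+(\delta\bv N\times\bv n)\cdot\ms R\dot{\bv m}$.
They add the same expression, times $\rho_*/\kT$, to $\partial_t\rho$. It
vanishes for all velocities only if $\delta\bv F=\delta\bv N\times\bv n=0$.
Finally, the field (\ref{eq:tang}) has circulation
$2\pi I|\dot\Om+\Gamma\Om|$ around the great circle normal to $\bv s$, whereas
a gradient has none. This proves (c).

A manoeuvre that starts and ends at rest thus maps a thermal state onto a
displaced and rotated copy of itself, however short its duration. No harmonic
approximation is involved, so the trap may be shallow compared to $\kT$. By
(c), no centrifuge based on a potential can do this.

\section{Capturing the nanorods}

In a gas, the state $\rho_*$ does not have to be prepared. We take the
configuration space to be compact: either $\bv x$ ranges over a periodic cell,
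or the trap is torque-free and we follow the orientation alone. The
orientations $\pm\bv n$ are identified. Let $\gamma_{\min}>0$ and
$\gamma_{\max}$ be the smallest and largest gas damping rates, and let
$|\Om(t)|\le\bar\Omega$.

\medskip\noindent
{\bf Result 2.} {\it Every initial probability density $\rho$ converges to
$\rho_*$ in total variation. The distance
$\mathcal D=\int(\rho-\rho_*)^2/\rho_*$ obeys
\begin{equation}
\mathcal D(t)\le2e^{-\Lambda t}\mathcal D(0),\qquad
\Lambda=\frac{3\gamma_{\min}}{2(3+K^2)},
\label{eq:rate}
\end{equation}
where
\begin{equation}
K=\sqrt{2+\frac{2\omega_B^2}{\omega_P^2}}
+\frac{2\bar\Omega+\gamma_{\max}}{\omega_P}.
\end{equation}
The frequencies $\omega_P>0$ and $\omega_B$ depend only on the static trap, the
inertia and the temperature.}

\medskip
These frequencies are defined in Supplement III, which contains the proof. The
rate $\Lambda$ is a lower bound that need not be sharp. It does not involve the
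accelerations. There is no competing running state, and hence none of the
hysteresis seen with a static elliptical polarization \cite{Kuhn2017a}.

We can also control individual trajectories. Take a torque-free $V_0$ and the
aligning potential
\begin{equation}
-Um_1^2+U'm_3^2,\qquad U>0,\quad U'\ge0 .
\label{eq:well}
\end{equation}
The rod can slip by half a turn relative to its target $\ms R\bv e_1$ only by
crossing $m_1=0$. Starting from $\rho_*$, the probability of any such crossing
during a time $\tau$ is bounded by (Supplement IV)
\begin{equation}
P_{\rm slip}\le\frac{\omega\tau\sqrt{\kappa/\pi}}{e^{\kappa}-1},\quad
\kappa=\frac{U}{\kT},\quad\omega=\sqrt{\frac{2U}{I}} .
\label{eq:slip}
\end{equation}
The bound is independent of the manoeuvre and of the pressure. The nominal
values of Ref.~\cite{Kuhn2017a}, $I=9.5\times10^{-31}$\,kg\,m$^2$ and
$\omega/2\pi=134$\,kHz, give $\kappa\approx81$ at 300\,K. In the ideal model
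this means fewer than $10^{-28}$ slips per second.

\section{Spinning the nanorods}

Uniform rotation about the beam axis needs only the standing wave of
Ref.~\cite{Kuhn2017a}. Consider a short rod held at an antinode, where the
field is a rotating ellipse,
\begin{equation}
\bv E=E_0\,\ms R(t)\,(\cos\psi\,\bv e_1+i\sin\psi\,\bv e_2),
\end{equation}
with $0\le\psi\le\pi/4$ and $\Om=\Omega\bv e_3$. This is a pair of circular
components of unequal strength whose frequencies differ by $2\Omega$. By
Eq.~(\ref{eq:dipole}) its torque has the form (\ref{eq:torque}). Let
$U_0=\Delta aE_0^2/4$, and let $\Omega_{\max}=\zeta\Delta aU_0/I\Gamma$ be the
terminal speed in circular polarization. The condition on $\bv s$ becomes
\begin{equation}
\sin2\psi=\Omega/\Omega_{\max}.
\label{eq:balance}
\end{equation}
The centrifugal term is now static in the moving frame. It can be absorbed into
$\ms H$ and costs no light. We obtain the potential (\ref{eq:well}) with
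\begin{equation}
U=U_0\sqrt{1-\frac{\Omega^2}{\Omega_{\max}^2}},\quad
U'=U_0\sin^2\psi+\frac{I\Omega^2}{2}.
\end{equation}

Every frequency below $\Omega_{\max}$ can therefore be imposed from any initial
distribution, including a rod at rest. In the final state the mean velocity at
each orientation is $\Om\times\bv n$. The mean rotation rate is exactly
$\Omega$ at every temperature, and Eq.~(\ref{eq:slip}) bounds the slips.
Condition (\ref{eq:balance}) is analogous to the special lines of
Ref.~\cite{Kuhn2017b}, but it yields the full state including tilt and thermal
noise.

At $\Omega=\Omega_{\max}$ we obtain the exact steady state for circular
polarization. The angle $\beta$ between the rod and the beam has the weight
$\exp[-(U_0+I\Omega^2)\cos^2\beta/2\kT]$, so that
\begin{equation}
\langle\cos^2\beta\rangle\le\frac{\kT}{U_0+I\Omega^2}.
\end{equation}
This quantifies, for short rods, the stabilization of the tilt reported in
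Ref.~\cite{Kuhn2017a}.

\section{Controlling all six degrees of freedom}

A lossless cylinder feels no torque about its own axis \cite{Nieminen2009}, so
the sixth degree of freedom requires a lower symmetry. For any particle with
three orthogonal mirror planes, the field (\ref{eq:light}) gives the body-frame
components
\begin{equation}
N_i=A_iS_{jl}+B_is_i,\qquad F_i=G_if_i,
\label{eq:body}
\end{equation}
where $(i,j,l)$ is cyclic. Each colour contributes its own triples $(A_i)$,
$(B_i)$ and $(G_i)$.

\medskip\noindent
{\bf Result 3.} {\it Suppose that the triples $(B_i)$ span $\mathbb R^3$, that
the triples $(G_i)$ span $\mathbb R^3$, and that the span of the triples
$(A_i)$ contains the plane $A_1+A_2+A_3=0$. Then for every rigid motion there
is a light field for which Results 1(a), 1(b) and 2 hold in all six degrees of
freedom, with all three angles confined.

In the dipole approximation, any three colours with distinct permittivities
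$\varepsilon_{\rm r}>1$ meet these conditions for every lossless triaxial
ellipsoid. In the same approximation and without gas, no field of a single
colour achieves 1(a) for such an ellipsoid when $\dot\Om\ne0$.}

\medskip
The proof is in Supplement V. One colour fails because the inertia tensor would
have to be proportional to $(B_i)$, and these coefficients violate the triangle
inequality obeyed by moments of inertia. A linear rotor is the borderline case,
which explains why one colour is enough for the rod. If the dispersion is weak,
the three triples are nearly dependent and the required intensities are large.
Result 3 is then a statement of principle.

\section{Intensity and imperfections}

To rotate a rod with $U'=0$ and $A>0$ we may take
\begin{equation}
\ms C=\frac{2U\ms R\bv e_1\bv e_1^{\sf T}\ms R^{\sf T}+I\Om\Om^{\sf T}}{A}
+\frac{|\bv s|\one+i[\bv s]_\times}{2}\ge0 .
\end{equation}
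The mean square control field is $\frac23\tr\ms C$. We compare it to the
linearly polarized field $E_0^2=4U/\Delta a$ that gives the same libration
frequency $\omega$. With Eq.~(\ref{eq:AB}),
\begin{equation}
\frac{\langle|\bv E|^2\rangle}{E_0^2}
=\frac{10}{7}\left(1+\frac{\Omega^2}{\omega^2}\right)
+\frac{6|\dot\Om+\Gamma\Om|}{\zeta\Delta a\,\omega^2}.
\label{eq:cost}
\end{equation}
The rods of Ref.~\cite{Kuhn2017a} have $\zeta\Delta a\approx0.32$. A quarter
turn in one libration period, 7.5\,$\mu$s, at constant
$|\dot\Om|=\omega^2/2\pi$ and low pressure then needs a peak ratio of about
five. This is only an estimate, since those rods are not short.

Excitation-free spin-up to $\Omega\gg\omega$ is expensive, because the first
term grows as $\Omega^2$. The ordinary centrifuge \cite{Xiong2025} remains the
more economical way to gain speed, and we claim no speed record. A rotor that
already spins at $\Omega_0$ is cheaper to steer. We put
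$-I\Omega_0^2\bv e_3\bv e_3^{\sf T}$ into $\ms H$, and turning the spin axis
steadily at a rate $\nu\ll\Omega_0$ then adds a cost of order $\Omega_0\nu$.

Calibration errors, residual torques of the holding trap and recoil noise can
be bounded together. Let $\delta\bv F$ and $\delta\bv N$ be the errors, and put
$\epsilon^2=\langle|\delta\bv F|^2/2M+|\delta\bv N|^2/2I\rangle$. Let $q$ be
the heating power of all white noise, and choose $\min V=0$. Then
(Supplement VI)
\begin{equation}
\sqrt{\langle\mathcal E(\tau)\rangle}\le
\sqrt{\langle\mathcal E(0)\rangle+\int_0^\tau\! q\,dt}
+\int_0^\tau\!\epsilon\,dt .
\label{eq:error}
\end{equation}
The rotational recoil power of an aligned rod is of order
$\hbar\zeta\Delta a^2\langle|\bv E|^2\rangle/2I$ \cite{Seberson2020}. The
control light thus adds about ten libration quanta during the quarter turn.

A real rod also has a moment of inertia $I_3$ about its axis. Its thermal spin
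about that axis contributes at most $|\Om|\sqrt{\kT I_3/2I}$ to $\epsilon$.
For $d=130$\,nm and $\ell=725$\,nm, a quarter turn raises the bound
(\ref{eq:error}) by $0.25\sqrt{\kT}$. The barrier is at
$\sqrt U\approx9\sqrt{\kT}$.

\section{Conclusions}

We have shown that the aligning torque and the radiation torque on a nanorod
are precisely what is needed to carry it rigidly through an arbitrary rotation.
This extends the control of Ref.~\cite{Kuhn2017a} from alignment and spinning
about a fixed axis to every three-dimensional motion. Within the model, the
transport is free of excitation, its driving torque is unique, and capture in a
gas is certain. Additional colours extend the result to translations and to all
six degrees of freedom of a triaxial particle. The rotating ellipse of
Eq.~(\ref{eq:balance}) offers a first test in an existing standing-wave trap.
The general protocol could reorient a cooled rotor between measurements, or
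steer the axis of a levitated gyroscope.

\pagebreak
\onecolumngrid
\begin{center}\textsc{\LARGE Supplementary Information}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{I. Optical torque and force}

\textbf{Particles of any size:} The cycle-averaged force and torque are
Hermitian forms in the incident field. The contributions of incoherent waves
add, and displacing the particle changes each plane wave only by a phase. Hence
$\bv F$ and $\bv N$ are independent of $\bv r$ and linear in
$(\ms S,\bv s,\bv f)$. Under orthogonal transformations $\ms S$ is a symmetric
tensor, $\bv s$ and $\bv N$ are axial vectors, and $\bv f$ and $\bv F$ are
polar vectors.

We work in the body frame of a particle with three mirror planes. The component
$N_i$ is even under the mirror normal to axis $i$ and odd under the other two.
Among the controls, only $S_{jl}$ and $s_i$ behave in this way. The component
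$F_i$ is odd under mirror $i$ alone, and among the controls only $f_i$ is. This
proves Eq.~(\ref{eq:body}).

A cylinder along axis 3 has a further mirror that exchanges axes 1 and 2. It
gives $A_2=-A_1\equiv A$, $A_3=0$, $B_1=B_2\equiv B$ and $G_1=G_2$. Axial
symmetry also prevents scattering between waves of different angular momentum
about $\bv n$. Without loss, the power in each such class of waves is
conserved, so no axial angular momentum is transferred and $B_3=0$
\cite{Nieminen2009}. This proves Eq.~(\ref{eq:torque}).

\textbf{Dipolar particles:} Let $\ms a={\rm diag}(a_1,a_2,a_3)$ be the
quasistatic polarizability. With radiation reaction the dipole moment is
$\bv p=(\one-i\zeta\ms a)^{-1}\ms a\bv E$. The torque is
$\frac12{\rm Re}[\bv p^*\times(\bv E+i\zeta\bv p)]
=\frac12{\rm Re}[\bv p^*\times\ms a^{-1}\bv p]$ \cite{Nieto2015}. Write the
local coherency matrix as
$\ms W=\langle\bv E\bv E^\dagger\rangle
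={\rm Re}\,\ms W+\frac i2[\bv\sigma]_\times$. To first order in $\zeta$ one
finds the standard expressions
\begin{equation}
N_i=\frac{a_j-a_l}{2}\,{\rm Re}\,W_{jl}+\frac{\zeta(a_j-a_l)^2}{4}\,\sigma_i,
\qquad
F_i=\frac14\partial_i\langle\bv E^\dagger\ms a\bv E\rangle
+\frac\zeta2{\rm Im}\langle\bv E^\dagger\ms a^2\partial_i\bv E\rangle .
\label{eq:dipole}
\end{equation}
Averaging Eq.~(\ref{eq:light}) over $\bv u$ gives
${\rm Re}\,\ms W=(7\ms S+\one\tr\ms S)/15$ and $\bv\sigma=\bv s/3$. The force
is the average of $\frac12k\zeta\,\bv u\,(\bv f\cdot\bv u)\tr(\ms a^2\ms P_u)$.
Therefore
\begin{equation}
A_i=\frac{7}{30}(a_j-a_l),\qquad B_i=\frac{\zeta}{12}(a_j-a_l)^2,\qquad
G_i=\frac{k\zeta}{15}\,(2\tr\ms a^2-a_i^2).
\label{eq:coeff}
\end{equation}
The linear map $(a_i^2)\mapsto(G_i)$ is invertible. For a rod, two colours thus
give independent pairs $(G_\parallel,G_\perp)$ when their ratios
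$a_\parallel/a_\perp$ differ. For a thin rod this ratio is
$(\varepsilon_{\rm r}+1)/2$.

Since the dipole torque depends only on $\ms W$, six beams can replace the
diffuse field when $\bv f=0$. The incoherent pair travelling along
$\pm\bv e_i$ supplies the transverse block with diagonal entries $W_{jj}/2$ and
$W_{ll}/2$ and off-diagonal entry $W_{jl}$. These blocks sum to $\ms W$, and
they are positive once a large enough multiple of $\one$ is added to $\ms W$.
The forces cancel within each pair.

\textbf{Thin rods of finite length:} In the generalized Rayleigh-Gans
approximation \cite{Stickler2016}, a running wave has the potential
$-\frac14\bv E^\dagger\ms a\bv E$ for any $\ell$, so $A$ keeps the value
(\ref{eq:AB}). The amplitude for scattering from $\bv u$ to $\bv u'$ acquires
the real factor ${\rm sinc}[k\ell(\xi-\xi')/2]$, where $\xi=\bv n\cdot\bv u$
and $\xi'=\bv n\cdot\bv u'$. The work done by scattering in a virtual rotation
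$\delta\bv\theta$ is
\begin{equation}
\frac{3\zeta}{4}\int\frac{d^2u'}{4\pi}\,
{\rm sinc}^2\!\left[\frac{k\ell(\xi-\xi')}{2}\right]
{\rm Im}\big(\bv E^\dagger\ms a\,\ms P_{u'}\,\delta\ms a\,\bv E\big).
\end{equation}
For circular polarization at $\xi=0$ this reproduces the torque of
Ref.~\cite{Kuhn2017a}.

The spin part of $\ms J$ is $\frac i2(\bv s\cdot\bv u)[\bv u]_\times$. We take
$\bv s\perp\bv n$ and average over the azimuths about $\bv n$. This replaces
$(\bv s\cdot\bv u)\bv u$ by $\frac12(1-\xi^2)\bv s$, and $\ms P_{u'}$ by
$(1-\xi'^2)\bv n\bv n^{\sf T}+\frac12(1+\xi'^2)\ms P_n$. With
$\delta\ms a=\Delta a(\delta\bv n\,\bv n^{\sf T}+\bv n\,\delta\bv n^{\sf T})$
and $\delta\bv n=\delta\bv\theta\times\bv n$, the work becomes
$B\,\bv s\cdot\delta\bv\theta$, where
\begin{equation}
B=\frac{3\zeta\Delta a}{64}\int_{-1}^1\!d\xi'
\left[\Delta a(1-\xi'^2)+\frac{a_\perp}{2}(1-3\xi'^2)\right]
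\int_{-1}^1\!d\xi\,(1-\xi^2)\,
{\rm sinc}^2\!\left[\frac{k\ell(\xi-\xi')}{2}\right].
\end{equation}
For $k\ell\le\pi$ the ${\rm sinc}^2$ factor decreases with $|\xi-\xi'|$
throughout the range of integration. The inner integral is then a convolution
of even unimodal functions, and so decreases with $|\xi'|$. Its overlap with
$1-3\xi'^2$, which is decreasing in $|\xi'|$ and has zero mean, is nonnegative.
Hence $B>0$. The rods of Ref.~\cite{Kuhn2017a} have $k\ell=2.94$.

\section{II. A torque-free trap}

With $k'=k/\sqrt2$, the fields
\begin{equation}
e^{ik'x}(-i\sin k'z,\,0,\,\cos k'z),\qquad e^{ik'x}(0,\,\cos k'z,\,0),\qquad
\sqrt2\,e^{ik'y}(\cos k'z,\,0,\,0)
\end{equation}
solve Maxwell's equations, and so do their complex conjugates. An incoherent
sum of all six, each with weight $1/2$, has
$\ms W=\cos^2(k'z)\one+\bv e_x\bv e_x^{\sf T}$. The scattering force in
Eq.~(\ref{eq:dipole}) cancels between conjugate partners. Adding the two cyclic
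permutations of the axes gives
$\ms W=(1+\cos^2k'x+\cos^2k'y+\cos^2k'z)\one$. A dipolar particle of any shape
then feels no torque, and a lattice potential that is independent of its
orientation. Shifting the phases of the beams translates the lattice by
$\bv X(t)$. For larger particles a residual torque may remain, which enters
Eq.~(\ref{eq:error}).

\section{III. Convergence to the moving thermal state}

We adapt the hypocoercivity method of Ref.~\cite{DMS2015} to a time-dependent
Coriolis force. Give the configuration space the metric in which the kinetic
energy is $\kT|v|^2/2$, and put $\Phi=V/\kT$. Equation (\ref{eq:moving}) then
has the covariant form
\begin{equation}
Dv=(-\nabla\Phi+\ms Yv-\gamma v)\,dt+\sqrt{2\gamma}\,dW_t ,
\label{eq:langevin}
\end{equation}
where $W_t$ is a standard Wiener process. The operator $\ms Y$ is antisymmetric
with $\|\ms Y\|\le2\bar\Omega$, and $\gamma$ is symmetric with
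$\gamma_{\min}\le\gamma\le\gamma_{\max}$. Both may depend on time and
configuration.

Let $\mathcal L=\Delta-\nabla\Phi\cdot\nabla$. We define $\omega_P^2$ as the
smallest nonzero eigenvalue of $-\mathcal L$ on functions invariant under the
symmetry of the particle. We choose $\omega_B$ such that
${\rm Ric}+\nabla^2\Phi\ge-\omega_B^2$. Compactness ensures that $\omega_P>0$
and $\omega_B<\infty$.

Write $\rho=\rho_*(1+h)$, and use the scalar product of $L^2(\rho_*)$, so that
$\mathcal D=\|h\|^2$. We compute with smooth $h$, and the final estimate
extends by density. The Fokker-Planck equation reads
\begin{equation}
\partial_th=-\mathcal Th-(\ms Yv)\cdot\partial_vh
+(\partial_v-v)\cdot\gamma\,\partial_vh,\qquad
\mathcal T=v\cdot\nabla-\nabla\Phi\cdot\partial_v .
\label{eq:fp}
\end{equation}
The first two operators are antisymmetric, because they generate flows that
conserve volume and $\mathcal E$. The third is symmetric. Split $h=h_0+h_1$,
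where $h_0$ is the average over $v$. The Gaussian Poincar\'e inequality gives
\begin{equation}
\frac12\frac{d}{dt}\|h\|^2\le-\gamma_{\min}\|h_1\|^2 .
\label{eq:diss}
\end{equation}

Since $h_0$ has zero mean, we can solve $-\mathcal L\varphi=h_0$. The
definition of $\omega_P$ and Bochner's formula yield
\begin{equation}
\|\nabla\varphi\|\le\frac{\|h_0\|}{\omega_P},\qquad
\|\nabla^2\varphi\|^2\le\|\mathcal L\varphi\|^2+\omega_B^2\|\nabla\varphi\|^2
\le\left(1+\frac{\omega_B^2}{\omega_P^2}\right)\|h_0\|^2 .
\end{equation}
Now put
$\mathcal C=\langle h,v\cdot\nabla\varphi\rangle
=\langle h_1,v\cdot\nabla\varphi\rangle$, so that
$|\mathcal C|\le\|h\|^2/2\omega_P$. Its time derivative has three
contributions.

(i) The term $-\mathcal Th$ contributes
\begin{equation}
\langle h,\nabla^2\varphi(v,v)-\nabla\Phi\cdot\nabla\varphi\rangle
=-\|h_0\|^2+\langle h_1,\nabla^2\varphi(v,v)-\Delta\varphi\rangle
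\le-\|h_0\|^2+\sqrt2\,\|\nabla^2\varphi\|\,\|h_1\| .
\end{equation}

(ii) The other two terms of Eq.~(\ref{eq:fp}) contribute
$\langle h_1,(\ms Yv-\gamma v)\cdot\nabla\varphi\rangle
\le(2\bar\Omega+\gamma_{\max})\|h_0\|\|h_1\|/\omega_P$.

(iii) The change of $\varphi$ contributes
$\langle h_1,v\cdot\nabla\dot\varphi\rangle$. Testing Eq.~(\ref{eq:fp}) with
$\dot\varphi$ shows that this equals
$\langle\dot h_0,\dot\varphi\rangle=\|\nabla\dot\varphi\|^2$. It is also at
most $\|h_1\|\|\nabla\dot\varphi\|$, and hence at most $\|h_1\|^2$.

Adding these gives
\begin{equation}
\dot{\mathcal C}\le-\|h_0\|^2+K\|h_0\|\|h_1\|+\|h_1\|^2
\le-\tfrac12\|h_0\|^2+\left(1+\tfrac12K^2\right)\|h_1\|^2 .
\end{equation}
Set $\mu=2\gamma_{\min}/(3+K^2)$ and
$\mathcal H=\frac12\|h\|^2+\mu\,\mathcal C$. Together with Eq.~(\ref{eq:diss})
we obtain $\dot{\mathcal H}\le-\frac12\mu\|h\|^2$.

With $g=\gamma_{\min}/\omega_P$ we have $3+K^2\ge3+(\sqrt2+g)^2\ge6g$. Thus
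$\mu\le\omega_P/3$, and $\frac13\|h\|^2\le\mathcal H\le\frac23\|h\|^2$. It
follows that $\dot{\mathcal H}\le-\frac34\mu\mathcal H$, which proves
Eq.~(\ref{eq:rate}). Finally, densities with finite $\mathcal D$ are dense in
$L^1$, and the evolution contracts $L^1$ distances. Every initial density
therefore converges in total variation.

\section{IV. Probability of a phase slip}

The state is $\rho_*$ at all times, so the expected number of crossings of
$m_1=0$ per unit time is the constant flux
$\langle|\dot m_1|\,\delta(m_1)\rangle$. On that circle $\dot m_1$ is a centred
Gaussian of variance $\kT/I$. The flux is therefore
$\sqrt{2\kT/\pi I}\;p(0)$, where $p$ is the probability density of $m_1$. For
the potential (\ref{eq:well}),
\begin{equation}
p(y)\propto e^{\kappa y^2}\int_0^{2\pi}d\vartheta\,
\exp\left[-\frac{U'(1-y^2)\sin^2\vartheta}{\kT}\right],\qquad |y|\le1 .
\end{equation}
The integral does not decrease with $|y|$. Hence
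\begin{equation}
\frac{1}{p(0)}\ge2\int_0^1e^{\kappa y^2}dy\ge2\int_0^1ye^{\kappa y^2}dy
=\frac{e^\kappa-1}{\kappa}.
\end{equation}
The probability of at least one crossing is at most the expected number of
crossings. Using $\kT/I=\omega^2/2\kappa$ gives Eq.~(\ref{eq:slip}).

\section{V. Triaxial particles}

\textbf{Moving frame:} Write the orientation as $\ms O=\ms R\ms Q$. The
body-frame angular velocity is $\bv\varpi+\bv w$, where
$\bv\varpi=\ms O^{\sf T}\Om$ and $\dot{\ms Q}=\ms Q[\bv w]_\times$. The inertia
tensor $\ms I$ and the friction tensors $\ms Z_{\rm r}$ and $\ms Z_{\rm t}$ are
diagonal in the body frame. By inversion symmetry, friction does not couple
rotation to translation. Inserting
$\dot{\bv\varpi}=\ms O^{\sf T}\dot\Om-\bv w\times\bv\varpi$ into Euler's
equations gives
\begin{equation}
\ms I\dot{\bv w}+\bv w\times\ms I\bv w
=\bv N-\left(\ms I\ms O^{\sf T}\dot\Om+\ms Z_{\rm r}\ms O^{\sf T}\Om
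+\bv\varpi\times\ms I\bv\varpi\right)
-\big[(\one\tr\ms I-2\ms I)\bv\varpi\big]\times\bv w
-\ms Z_{\rm r}\bv w+\text{noise}.
\label{eq:euler}
\end{equation}
The term in square brackets does no work. The triangle inequalities give
$0\le I_j+I_l-I_i\le2\sqrt{I_jI_l}$, so its norm in the kinetic-energy metric
is at most $2|\Om|$.

\textbf{Protocol:} The span conditions provide, for every diagonal matrix
$\ms D$, real numbers $\hat A_p[\ms D]$, $\hat B_p[\ms D]$ and
$\hat G_p[\ms D]$ such that
\begin{equation}
\sum_p\hat A_p[\ms D]A_i^{(p)}=D_j-D_l,\qquad
\sum_p\hat B_p[\ms D]B_i^{(p)}=D_i,\qquad
\sum_p\hat G_p[\ms D]G_i^{(p)}=D_i .
\end{equation}
Choose $V=V_0(\bv x)-\frac12\tr(\ms H\ms Q\ms D\ms Q^{\sf T})$, where $\ms H$
and $\ms D$ each have distinct eigenvalues. This confines all three angles, and
its torque is $(D_j-D_l)(\ms Q^{\sf T}\ms H\ms Q)_{jl}$. For colour $p$ we take
\begin{align}
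\ms S_p&=\hat A_p[\ms D]\,\ms R\ms H\ms R^{\sf T}
-\hat A_p[\ms I]\,\Om\Om^{\sf T}+c_p\one,\notag\\
\bv s_p&=\hat B_p[\ms I]\,\dot\Om+\hat B_p[\ms Z_{\rm r}]\,\Om,\qquad
\bv f_p=\hat G_p[M\one]\,\ddot{\bv X}+\hat G_p[\ms Z_{\rm t}]\,\dot{\bv X}.
\end{align}
We use Eq.~(\ref{eq:body}) and
$(\bv\varpi\times\ms I\bv\varpi)_i=(I_l-I_j)\varpi_j\varpi_l$. The optical
torque then equals the torque of $V$ plus the term in round brackets in
Eq.~(\ref{eq:euler}). The optical force equals
$M\ddot{\bv X}+\ms O\ms Z_{\rm t}\ms O^{\sf T}\dot{\bv X}$. The motion of
$(\bv x,\ms Q)$ therefore has the form (\ref{eq:langevin}). Energy
conservation, the solution $\rho_*$ and the convergence estimate follow as in
Supplement III.

\textbf{Three colours suffice:} An ellipsoid of volume $\mathcal V$ has
$a_i=\varepsilon_0\mathcal V/(L_i+y)$, with $y=1/(\varepsilon_{\rm r}-1)$ and
depolarization factors $0<L_1<L_2<L_3$ \cite{Bohren1983}. The ratio
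\begin{equation}
\eta=\frac{a_1-a_2}{a_2-a_3}=\frac{L_2-L_1}{L_3-L_2}\,\frac{L_3+y}{L_1+y}
\end{equation}
is strictly monotonic in $y$, so it differs between the three colours. By
Eq.~(\ref{eq:coeff}), $(A_i)\propto(1,-1-\eta,\eta)$, and these triples span
the required plane. The triples $(B_i)\propto(1,(1+\eta)^2,\eta^2)$ are
independent, since their determinant is a nonzero multiple of a Vandermonde
determinant.

The triples $(G_i)$ are independent if $\det[(L_i+y_p)^{-2}]\ne0$. Borchardt's
identity \cite{Borchardt1857} states that
\begin{equation}
\det[(L_i+y_p)^{-2}]=\det[(L_i+y_p)^{-1}]\;{\rm per}[(L_i+y_p)^{-1}] .
\end{equation}
The Cauchy determinant on the right is nonzero, because the $L_i$ are distinct
and so are the $y_p$. The permanent is positive.

\textbf{One colour does not:} Without gas, conservation of $\mathcal E$ for all
velocities forces the optical torque in Eq.~(\ref{eq:euler}) to equal
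$\ms I\ms O^{\sf T}\dot\Om$ plus potential torques. Here we use that
$\bv\varpi\times\ms I\bv\varpi$ derives from the potential
$\frac12\bv\varpi\cdot\ms I\bv\varpi$. At a fixed position, the torque of any
single-colour field is given by Eq.~(\ref{eq:dipole}), whose first term is also
a potential torque.

Point the body axis $i$ along an arbitrary laboratory direction, and integrate
the torque over a full turn about it. The potential torques drop out, and we
find $b_i\bv\sigma=I_i\dot\Om$ for each $i$, with $b_i=\zeta(a_j-a_l)^2/4$. For
$\dot\Om\neq0$ this requires $I_i\propto b_i$. However,
$b_2=(\sqrt{b_1}+\sqrt{b_3})^2>b_1+b_3$, while every rigid body has
$I_2\le I_1+I_3$.

\section{VI. Errors and axial spin}

Friction only lowers $\mathcal E$. The It\^o formula and the Cauchy-Schwarz
inequality therefore give
$d\langle\mathcal E\rangle/dt\le q+2\epsilon\sqrt{\langle\mathcal E\rangle}$,
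where $q$ includes the gas contribution $\kT\langle\tr\gamma\rangle$. For
$t\le\tau$ put
\begin{equation}
\mathcal Y(t)=\langle\mathcal E(0)\rangle+\int_0^\tau q\,dt'
+2\int_0^t\epsilon\sqrt{\langle\mathcal E\rangle}\,dt' .
\end{equation}
Then $\langle\mathcal E\rangle\le\mathcal Y$ and
$d\sqrt{\mathcal Y}/dt\le\epsilon$, which proves Eq.~(\ref{eq:error}).

An axial angular momentum $J_3$ adds $J_3\,\bv n\times\dot{\bv n}$ to the
right-hand side of the rotational equation (\ref{eq:eom}). The part containing
$\dot{\bv m}$ does no work. The remainder, $J_3\ms P_n\Om$, has magnitude at
most $|J_3||\Om|$. The light exerts no axial torque, so an initially thermal
$J_3$ keeps $\langle J_3^2\rangle=I_3\kT$. This gives the contribution to
$\epsilon$ quoted in the main text, with $I_3/I\simeq3d^2/2\ell^2$. Without
gas, an initial value $J_3=0$ is conserved, and Result 1(a) is exact for a
cylinder of any diameter.

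\end{document}
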